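# The Time Complexity of Regularized Least Squares for Networks of Stochastic Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a linear stochastic differential equation on $p$ nodes. We ask how long it must be observed before $\ell_1$-regularized least squares identifies the $k$ parents of a node. Bento, Ibrahimi and Montanari proved that a time of order $k^3\log p$ suffices.

Under their hypotheses we determine this time up to a universal constant, jointly in all the parameters. Its dependence on $k$ and $p$ is $k\log p+k^{3/2}$, so the law $k\log p$ for independent samples fails here. The upper bound covers stable systems that are not contractive, and is uniform in the step size of the discrete-time model. We also determine the time complexity for graph laplacians, answering a question of Bento and Ibrahimi.

**keywords:** Ornstein–Uhlenbeck process, Lasso, support recovery, time complexity.

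## 1 Introduction and main results

Let $A\in\mathbb R^{p\times p}$ be the weight matrix of a directed graph on $[p]$, with an edge from $j$ to $i$ when $A_{ij}\neq0$. The state of the network follows
$$dx(t)=Ax(t)\,dt+db(t),\tag{1}$$
where $b$ is a standard Brownian motion in $\mathbb R^p$. Throughout, the eigenvalues of $A$ have negative real parts and $x$ is stationary. With $^*$ denoting the transpose, the covariance $Q$ of $x(t)$ solves
$$AQ+QA^*+I=0.\tag{2}$$

Bento, Ibrahimi and Montanari [1] showed that regularized least squares finds the $k$ parents of a node from a trajectory of length $T=O(k^3\log p)$. With independent Gaussian data the same estimator needs order $k\log p$ samples [2]. What is the right order for (1)? We find the following.

- $(i)$ The order is $k\log p+k^{3/2}$. The second term comes from a bias created by dependence in time.
- $(ii)$ The incoherence margin multiplies only a logarithm that stays bounded as $p\to\infty$.
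- $(iii)$ The contractivity assumption of [1] is unnecessary.

### 1.1 Results: Regularized least squares

Fix a node $r$. Let $\theta\in\mathbb R^p$ be row $r$ of $A$, let $S$ be its support, and put $s=\operatorname{sign}(\theta_S)$. Assume $|S|\le k$ and $|\theta_i|\ge a>0$ for $i\in S$. The estimator minimizes over $u\in\mathbb R^p$
$$\frac1{2T}\int_0^T(u^*x)^2\,dt-\frac1T\int_0^Tu^*x\,dx_r+\lambda\|u\|_1.\tag{3}$$
We say that it *succeeds* if the minimizer is unique and has the signed support of $\theta$.

Write $|||\cdot|||_\infty$ for the largest absolute row sum. The hypotheses of [1] are that, for some $C,\alpha,\rho>0$,

- $(a)$ $\lambda_{\min}(Q_{SS})\ge C$;
- $(b)$ $|||Q_{S^cS}Q_{SS}^{-1}|||_\infty\le1-\alpha$;
- $(c)$ $-(A+A^*)/2\succeq\rho I$.

Theorem 1.1 of [1] gives success with probability $1-\delta$, for a suitable $\lambda$, once $T$ exceeds
$$T_{\rm BIM}=\frac{10^4k^2(k\rho^{-2}+a^{-2})}{\alpha^2\rho C^2}\log\frac{4pk}{\delta}.$$
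Our upper bound uses weaker forms of the last two hypotheses:

- $(b')$ $\|Q_{S^cS}Q_{SS}^{-1}s\|_\infty\le1-\alpha$;
- $(c')$ $\lambda_{\max}(Q)\le1/(2\rho)$.

Testing (2) on a top eigenvector of $Q$ shows that $(c)$ implies $(c')$. Every stable matrix satisfies $(c')$ for some $\rho>0$. Define
$$q=\min\Big\{p,\frac k{\rho C}\Big\},\qquad D=\frac{\sqrt k}{C},\qquad B=\sqrt q+\frac Da,$$
$$T_*=\frac1\rho\left[B^2\log\frac{2p}\delta+\frac{B^2}{\alpha^2}\log\frac{2q}\delta+\frac{Bk}{\alpha}\right].\tag{4}$$
The letters $K$ and $c$ denote positive universal constants, which may change from line to line.

**Theorem 1.1.** *Assume $(a)$, $(b')$, $(c')$, and let $\delta\in(0,1)$. If $T\ge KT_*$, then regularized least squares with $\lambda=a/(2D)$ succeeds with probability at least $1-\delta$. The same holds with $D$ replaced by any upper bound on $|||Q_{SS}^{-1}|||_\infty$.*

We always have $\rho C\le1/2$, and $2Bk\le B^2+k^2$. Hence $T_*\le T_{\rm BIM}/k$ for all values of the parameters. When $a,C,\alpha,\rho,\delta$ are fixed, $T_*\asymp k\log p+k^{3/2}$.

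The bound (4) cannot be improved, even under the original hypotheses and with $\lambda$ chosen by an oracle that sees both the data and $A$.

**Theorem 1.2.** *There are universal constants $K_1,K_2,c_1>0$ with the following property. Let $a,C,\alpha,\rho,\delta>0$ and suppose that*
$$k\ge10,\qquad p\ge2k,\qquad \alpha\le\tfrac12,\qquad \rho C\le\tfrac14,\qquad \delta\le\tfrac12,\qquad k/\delta\ge K_2.$$
*Then the interval $[K_1k/\rho,\;c_1T_*]$ is nonempty, and there is a matrix $A$ such that:*

- *$|S|=k$, $\min_{i\in S}|\theta_i|=a$, and $(a)$, $(b)$, $(c)$ hold;*
- *for every $T$ in this interval, with probability larger than $\delta$, there is no $\lambda>0$ for which a minimizer of (3) has the signed support of $\theta$.*

Following [3], call *time complexity* the least time beyond which success with probability $1-\delta$ is guaranteed throughout a class of matrices. In the range of Theorem 1.2, the time complexity of (3) on the class considered in [1] is therefore $T_*$, up to a universal factor. The lower bound concerns this estimator. We make no claim that other procedures need as long.

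### 1.2 Overview of other results

Section 2 treats laplacian dynamics with mass $m$ on graphs of degree at most $k$. There the time complexity is of order $(k+m)^3m^{-2}\log p$. Section 3 states the discrete-time version of Theorem 1.1, which holds for every step size at which the recursion is stable.

### 1.3 Related work

Bento and Ibrahimi [3] extended [1] and retained its upper bound, up to a factor of two. Information-theoretic lower bounds of order $\log p$ appear in [3, 4]. Fattahi, Matni and Sojoudi [5] treated stable discrete-time systems, allowing inputs and sub-Gaussian noise, and removed contractivity in that setting. With the other parameters fixed, their bound is of order $D^2k^2\log p$, where $D\ge|||Q_{SS}^{-1}|||_\infty$. Ours is of order $(k+D^2)\log p+k^{3/2}+kD$. Han and Tsay [6] give sufficient conditions for sign consistency with general dependent data.

Another line of work bounds the estimation error through restricted eigenvalues [7, 8, 9, 10, 11]. After thresholding, such bounds also give support recovery. They involve the least eigenvalue of the whole matrix $Q$, which $(a)$–$(c)$ do not bound from below. For Gaussian Glauber dynamics, other algorithms have recently been shown to avoid any dependence on mixing [12, 13].

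Our proofs use the primal–dual method of [2, 14], and control dependence through spectral densities as in [7]. Lemma 4.2 is a linear instance of the $H_{-1}$ variance bound for Markov processes [15]. Mikusheva and Sølvsten [16] showed that least squares with $k$ autocorrelated regressors and feedback has a bias of order $k/T$. A bias of this kind produces the last term of (4).

## 2 Illustration of the main results

### 2.1 Learning the laplacian of graphs with bounded degree

Let $G$ be a simple graph on $[p]$ with degrees at most $k$, where $k\geq 1$. Let $\mathsf L_G\succeq0$ be its laplacian, and take $A=-mI-\mathsf L_G$ with $m>0$.

For fixed $k$, the upper bounds of [1, 3] grow like $m^{-5}\log p$ as $m\to0$, and like $m^2\log p$ as $m\to\infty$. Bento and Ibrahimi [3, Section II] leave open the behavior of regularized least squares as $m\to0$, where their lower bound stays bounded. The true orders are $m^{-2}\log p$ and $m\log p$.

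**Theorem 2.1.** *(i) Let $\lambda=1/(8(k+m))$ and*
$$T\ge K\,\frac{(k+m)^3}{m^2}\log\frac{2p}{\delta}.$$
*Then regularized least squares succeeds on all rows simultaneously with probability at least $1-\delta$.*

*(ii) Fix $k\ge3$ and $m>0$, and let $T=c\,(k+m)^3m^{-2}\log p$. There are graphs $G_p$ with degrees at most $k$ such that, with probability tending to one as $p\to\infty$, some row is recovered by no $\lambda>0$.*

As in [3], the graphs need not be connected.

### 2.2 The origin of the exponent $3/2$

Here is an informal account. Exact recovery requires that the empirical regression coefficients of each $x_j$, $j\notin S$, on $x_S$ have inner product at most about one with $s$. These coefficients can have a bias of Euclidean length $k/T$ in the direction of $s$. Since $\|s\|=\sqrt k$, the inner product moves by $k^{3/2}/T$.

Dense rows elsewhere in the network are not needed for this effect. When $\rho C=1/4$, the matrix constructed for Theorem 1.2 has at most $2k$ nonzero entries in every row.

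## 3 Discrete-time model: Statement of the results

For $\eta>0$ let $F=I+\eta A$, and consider
$$x(t+1)=Fx(t)+w(t+1),\qquad w(t)\ \text{i.i.d. }\mathsf N(0,\eta I).$$
Assume that $F$ has spectral radius less than one and that $x$ is stationary. Its covariance then solves $Q=FQF^*+\eta I$. Given $x(0),\dots,x(n)$, the estimator minimizes
$$\frac1{2\eta^2n}\sum_{t=0}^{n-1}\big(x_r(t+1)-x_r(t)-\eta\,u^*x(t)\big)^2+\lambda\|u\|_1.$$

**Theorem 3.1.** *Theorem 1.1 holds for this model and this $Q$, with $T=n\eta$. The constant $K$ does not depend on $\eta$.*

Theorem 3.1 of [1] assumes $\sigma_{\max}(F)<1$. That assumption implies $(c')$ with $\rho=(1-\sigma_{\max}(F))/(2\eta)$.

## 4 Proofs

We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|w\|_Q^2=w^*Qw$. Vectors indexed by $S$ are extended by zero. By $(c')$,
$$\|Qw\|\le\|w\|_Q/\sqrt{2\rho}.\tag{5}$$
Up to an additive constant, the unpenalized cost at $\theta+u$ is $\frac12u^*\widehat Qu-\widehat G^*u$, where
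$$\widehat Q=\frac1T\int_0^Txx^*\,dt,\qquad \widehat G=\frac1T\int_0^Tx\,db_r.$$
In discrete time the same holds with $\widehat Q=n^{-1}\sum_{t<n}x(t)x(t)^*$ and $\widehat G=T^{-1}\sum_{t<n}x(t)w_r(t+1)$.

Set
$$\beta=Q_{SS}^{-1}s,\qquad z=Q\beta,\qquad \nu=1+\lambda\|z\|.$$
Then $z_S=s$, and $(b')$ says that $|z_j|\le1-\alpha$ for $j\notin S$. Thus $\|z\|^2\le p$. Also (5) gives $\|z\|^2\le s^*\beta/(2\rho)\le k/(2\rho C)$. Hence
$$\|z\|^2\le q.\tag{6}$$

We expand around the population solution $\theta-\lambda\beta$. Define
$$\Xi=\widehat G+\lambda(\widehat Q-Q)\beta,\qquad \Delta=\widehat Q_{SS}^{-1}\Xi_S,\qquad R=\Xi-(\widehat Q-Q)\Delta,$$
and the deterministic vectors
$$y_i=Q_{SS}^{-1}e_i\quad(i\in S),\qquad y_j=e_j-Q_{SS}^{-1}Q_{Sj}\quad(j\notin S).$$

**Proposition 4.1.** *Suppose $\widehat Q_{SS}\succ0$. Then $\Delta_i=y_i^*R$ for $i\in S$. The estimator succeeds if*
$$\operatorname{sign}(\theta_i-\lambda\beta_i+y_i^*R)=s_i\quad(i\in S),\qquad |\lambda z_j+y_j^*R|<\lambda\quad(j\notin S).\tag{7}$$
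*Conversely, if some minimizer has the signed support of $\theta$, then (7) holds with $\le$ in place of $<$.*

*Proof.* A vector $\hat\theta$ with the signed support of $\theta$ is a minimizer exactly when $\zeta=\widehat G-\widehat Q(\hat\theta-\theta)$ satisfies $\zeta_S=\lambda s$ and $\|\zeta_{S^c}\|_\infty\le\lambda$. The equality is equivalent to $\hat\theta=\theta-\lambda\beta+\Delta$, and then $\zeta=\lambda z+R-Q\Delta$. On $S$ this gives $\Delta=Q_{SS}^{-1}R_S$. Off $S$ it gives $\zeta_j=\lambda z_j+y_j^*R$.

All minimizers share the same $\zeta$. Under strict inequality they are therefore supported on $S$, where the cost is strictly convex. ∎

In continuous time $\widehat Q_{SS}\succ0$ almost surely, because $w^*x$ has positive quadratic variation for every $w\ne0$.

### 4.1 Technical lemmas

The results stated here are proved in the appendix. We regard $t\mapsto w^*x(t)$ as a Gaussian element of $L^2[0,T]$. In discrete time the space is $\mathbb R^n$ with inner product $\eta\sum_t f(t)g(t)$.

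**Lemma 4.2.** *The covariance operator of $w^*x$ has trace $T\|w\|_Q^2$ and norm at most $4\|Qw\|^2$. In continuous time, $\|(\mathrm i\omega-A^*)^{-1}w\|\le2\|Qw\|$ for all real $\omega$.*

For $y\in\mathbb R^p$ put
$$E=Q_{SS}^{-1/2}\widehat Q_{SS}Q_{SS}^{-1/2}-I,\qquad \psi_y=Q_{SS}^{-1/2}\big((\widehat Q-Q)y\big)_S,\qquad \chi=Q_{SS}^{-1/2}\Xi_S.$$
With this notation,
$$y^*R=y^*\Xi-\psi_y^*(I+E)^{-1}\chi.\tag{8}$$

**Proposition 4.3.** *Let $y\in\mathbb R^p$, $\ell\ge1$ and $\rho T\ge K(k+\ell)$. With probability at least $1-e^{-\ell}$, we have $\|E\|\le1/2$ and, simultaneously for all $\lambda\ge0$,*
$$\|E\|\le K\sqrt{\frac{k+\ell}{\rho T}},\qquad \|\psi_y\|\le K\|Qy\|\sqrt{\frac{k+\ell}T},\qquad \|\chi\|\le K\nu\sqrt{\frac{k+\ell}T},\tag{9}$$
$$|y^*\Xi|\le K\Big(\|y\|_Q+\lambda\min\big\{\|y\|_Q\|z\|,\ \|Qy\|\,\|\beta\|_Q\big\}\Big)\sqrt{\ell/T},\tag{10}$$
$$|y^*R|\le K\nu\|y\|_Q\Big(\sqrt{\frac\ell T}+\frac k{T\sqrt\rho}\Big).\tag{11}$$

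The lower bounds need one more lemma, in continuous time. Since $R$ is affine in $\lambda$, we write $R=R^{(0)}+\lambda\|z\|R^{(1)}$, and likewise for $\Delta$ and $\chi$. For $\tau=(\tau_0,\tau_1)\in\mathbb R^2$, the stationary Gaussian noise
$$dW_\tau=\tau_0\,db_r+\tau_1\|z\|^{-1}\beta^*x\,dt$$
has spectral density
$$\phi_\tau(\omega)=\big\|\tau_0e_r+\tau_1\|z\|^{-1}(\mathrm i\omega-A^*)^{-1}\beta\big\|^2.$$
By Lemma 4.2,
$$|\tau_0|-2|\tau_1|\le\sqrt{\phi_\tau(\omega)}\le|\tau_0|+2|\tau_1|.\tag{12}$$

**Lemma 4.4.** *Suppose $r\in S$. Let $V\subseteq\mathbb R^{S^c}$ be a nonzero subspace on which $A$ and $A^*$ both equal $-\mu I$. Let $\mathcal F$ be generated by the projection of the trajectory on $V^\perp$.*

*Given $\mathcal F$, the pairs $\sqrt T\,(y^*R^{(0)},y^*R^{(1)})$, for $y$ in an orthonormal basis of $V$, are i.i.d. centered Gaussian. If $\rho T\ge Kk$, their covariance $\Sigma$ satisfies*
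$$\|\Sigma-\Phi\|\le K\sqrt{k/(\mu^3T)}$$
*with probability at least $0.99$. Here $\Phi$ is the symmetric matrix defined by*
$$\tau^*\Phi\tau=\frac1{2\pi}\int_{\mathbb R}\frac{\phi_\tau(\omega)}{\mu^2+\omega^2}\,d\omega.$$

### 4.2 Proof of Theorems 1.1 and 3.1

By $(a)$, $|||Q_{SS}^{-1}|||_\infty\le\sqrt k/C$. Let $D$ be any upper bound on this norm, and let $\lambda=a/(2D)$. Then $\lambda\|\beta\|_\infty\le a/2$, and (6) gives $\nu\le2\lambda B$.

For $j\notin S$ we have $\|y_j\|_Q^2\le Q_{jj}\le1/(2\rho)$. For $i\in S$ we have $\|y_i\|_Q^2=(Q_{SS}^{-1})_{ii}\le D\le D^2/(2\rho)$, since $D\ge2\rho$.

Let $N=\{j:|z_j|\ge1/2\}$. This set contains $S$, and $|N|\le4q$ by (6). Apply Proposition 4.3 to every $y_j$, $j\in[p]$, with
$$\ell_j=\log(8q/\delta)\quad(j\in N),\qquad \ell_j=\log(8p/\delta)\quad(j\notin N).$$
This is allowed because $B\ge1$ and $T\ge KT_*$. The total failure probability is less than $\delta$. Outside the failure event, (11) gives
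$$|y_j^*R|\le\lambda\epsilon_j\quad(j\notin S),\qquad |y_i^*R|\le\frac a2\epsilon_i\quad(i\in S),\qquad\text{where } \epsilon_j=KB\Big(\sqrt{\frac{\ell_j}{\rho T}}+\frac k{\rho T}\Big).$$
If $T/T_*$ exceeds a large enough universal constant, then $\epsilon_j<\alpha$ on $N$ and $\epsilon_j<1/2$ off $N$. So (7) holds. ∎

### 4.3 Proof of Theorem 1.2

The change of variables $x(t)\mapsto\rho^{1/2}x(t/\rho)$ replaces $(A,a,C,T)$ by $(A/\rho,a/\rho,\rho C,\rho T)$. It preserves $q$, $B$ and the signed supports of minimizers. We may therefore take $\rho=1$.

#### 4.3.1 Construction of the matrix

Take $r=1$ and $S=[k]$. Split $\{6,\dots,k\}$ into sets $S_1,S_2$ of sizes
$$k_1=\lceil(k-5)/2\rceil\ge k/4,\qquad k_2=\lfloor(k-5)/2\rfloor\ge k/5.$$
Split $\{k+2,\dots,p\}$ into sets $H_1,H_0$ of sizes
$$n_1=\big\lfloor\tfrac14\min\{p,k_1/C\}\big\rfloor\ge\max\{3,q/32\},\qquad n_0\ge p/5.$$
The nodes of $H_0$ will be isolated, and those of $H_1$ will nearly violate $(b)$. Fix distinct $j_1,j_2\in H_1$, and put
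$$h=\mathbf 1_{H_1}/\sqrt{n_1},\qquad \gamma=(1-\tfrac32\alpha)\sqrt{n_1/k_1}.$$

Let $M$ be a large number. All limits in this subsection are as $M\to\infty$ with the other parameters fixed. Set
$$\vartheta=M(e_3+e_4)+a\sum_{i=5}^ke_i,\qquad L=\frac{\sqrt2\,\|\vartheta\|}{37},$$
$$u_1=\frac{e_1+e_2}{\sqrt2},\qquad u_2=\frac{\vartheta}{\|\vartheta\|},\qquad u_3=e_{k+1}.$$
Apply Gram–Schmidt to the three vectors
$$u_2,\qquad \mathbf 1_{S_1}/\sqrt{k_1},\qquad (e_5+\mathbf 1_{S_2}/\sqrt{k_2})/\sqrt2,$$
and call the result $u_2,f,v$. Since $u_2\to(e_3+e_4)/\sqrt2$, the vectors $f$ and $v$ converge to the last two vectors displayed. Finally put
$$d_0=\frac{e_3-e_4}{\sqrt2},\quad d_1=\frac{e_1-e_2}{\sqrt2},\quad d_2=\frac{f+\gamma h}{\sqrt{1+\gamma^2}},\quad d_3=\frac{e_{j_1}-e_{j_2}}{\sqrt2},\quad g=\frac{h-\gamma f}{\sqrt{1+\gamma^2}}.$$
The nine vectors $u_1,u_2,u_3,d_0,d_1,d_2,d_3,g,v$ are orthonormal.

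Let $\bar u=u_1-u_2+6u_3$ and $\bar d=d_1+d_2+d_3$. Writing $u\wedge w=uw^*-wu^*$, define $A=-P+J$, where
$$P=I+L\bar u\bar u^*+Lgg^*+\Big(\frac1{2C}-1\Big)vv^*,$$
$$J=L\,(36\,u_1\wedge u_2+6\,u_1\wedge u_3+6\,u_2\wedge u_3)+\bar d\wedge d_0.$$
Since $P\succeq I$ and $J$ is antisymmetric, $(c)$ holds. The matrix $J$ annihilates $\bar u$, $g$ and $v$, so it commutes with $P$. By (2), $Q=P^{-1}/2$. That is,
$$Q=\tfrac12I-t_1\bar u\bar u^*-t_2gg^*-(\tfrac12-C)vv^*,\qquad t_1\uparrow\tfrac1{76},\quad t_2\uparrow\tfrac12.\tag{13}$$

*The row.* Direct multiplication gives
$$\theta=-e_1-\tfrac L2(e_1+e_2)+\vartheta+\tfrac12(e_3-e_4).$$
For large $M$, its support is $S$, its least nonzero modulus is $\theta_5=a$, and $s=(-1,-1,1,\dots,1)$.

*Condition $(a)$.* By (13), the vectors $u_1-u_2$, $f$ and $v$ are eigenvectors of $Q_{SS}$. The first two eigenvalues decrease to $9/19$ and $1/(2+2\gamma^2)$, and the third equals $C$. All other eigenvalues equal $1/2$. Since $\max\{1,\gamma^2\}\le1/(4C)$, condition $(a)$ holds.

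*Condition $(b)$.* The vector $Q_{SS}^{-1}Q_{Sj}$ vanishes for $j\in H_0$. For $j=k+1$ it is asymptotic to $-(u_1-u_2)/6$, whose $\ell_1$ norm tends to $\sqrt2/3<1/2$. For $j\in H_1$ it equals $\gamma'f/\sqrt{n_1}$, where $\gamma'\to\gamma$. In this last case both its $\ell_1$ norm and $z_j$ tend to $1-3\alpha/2$. So $(b)$ holds for large $M$.

Put $\bar y=h-\gamma'f$. The same formulas give
$$\beta_5\to2+\Big(\frac1C-2\Big)\frac{1+\sqrt{k_2}}2,\qquad d_2^*z\to\sqrt{k_1(1+\gamma^2)},\qquad \|\bar y\|_Q\to0.$$
We now fix $M$ so large that, in addition to the above,
$$\beta_5\ge \frac{c\sqrt k}C,\qquad d_2^*z\ge c\sqrt q,\qquad \|\bar y\|_Q\le k^{-1/2},\qquad z_j\ge1-2\alpha\quad(j\in H_1).\tag{14}$$
By (6), $d_2^*z\asymp\|z\|\asymp\sqrt q$.

We record two further facts. First, the span of $d_0,\dots,d_3$ is invariant under $A$ and $A^*$. On it, $A=-I+\bar d\wedge d_0$ and $Q=I/2$. The projections of $e_1$, $z$ and $\beta$ on this span are, respectively,
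$$d_1/\sqrt2,\qquad (d_2^*z)\,d_2,\qquad 2(d_2^*z)\,d_2.\tag{15}$$

Second, let $V=\mathbb R^{H_0\cup H_1}\cap\{h,d_3\}^\perp$, with orthogonal projection $\Pi$. Lemma 4.4 applies to $V$ with $\mu=1$. For $j\in H_0$ we have $z_j=0$ and $y_j=\Pi e_j=e_j$. For $j\in H_1$,
$$y_j=\Pi e_j+(d_3^*e_j)\,d_3+\bar y/\sqrt{n_1}.\tag{16}$$

#### 4.3.2 Failure of the estimator

We choose $K_1$ large, then $\varepsilon=3c_1$ small, and then $K_2$ large. The constants $K,c$ below do not depend on these choices. Since $T_*\ge q\log(2p/\delta)\ge k\log K_2$, the interval in the theorem is nonempty. Let $T$ belong to it.

**Step 1: a typical event.** Taking the $d_2$ component in the definition of $\phi_\tau$, and using (14) and (15), we get
$$\phi_\tau(\omega)\ge c\,\tau_1^2\,|d_2^*(\mathrm i\omega-A^*)^{-1}d_2|^2.$$
The last factor is a nonzero function that depends on none of the parameters. Hence $\tau^*\Phi\tau\ge c\tau_1^2$. Together with (12), this gives $cI\preceq\Phi\preceq3I$.

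By Proposition 4.3, Lemma 4.4 and (14), there is an event $\mathcal E\in\mathcal F$ of probability at least $0.97$ on which, for all $\lambda$,
$$2c_0^2I\preceq\Sigma\preceq4I,\qquad |\bar y^*R|\le K\nu/\sqrt T,\qquad |\Delta_5|\le K\nu\sqrt{k/(CT)}.\tag{17}$$
Here $c_0>0$ is universal.

Call $\lambda$ *admissible* if it satisfies the sign condition in (7) at $i=5$. On $\mathcal E$, an admissible $\lambda$ obeys
$$c\lambda\sqrt k/C\le a+K(1+\lambda\|z\|)\sqrt{k/(CT)}.$$
Since $\|z\|^2\le k/C$ and $T\ge K_1k$, the term in $\lambda$ on the right can be absorbed on the left. This leaves $\lambda\le K(aC/\sqrt k+T^{-1/2})$. As $\|z\|\ge c\sqrt q$, we conclude that on $\mathcal E$
$$\nu\ge c\lambda\min\{B,\sqrt T\}\quad\text{for every admissible }\lambda.\tag{18}$$

**Step 2: fluctuations.** Fix $\iota\in\{0,1\}$. We claim that, with probability larger than $\delta$, the event $\mathcal E$ holds and some $j\in H_\iota$ satisfies
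$$y_j^*R\ge c\nu\sqrt{\log(n_\iota/\delta)/T}\quad\text{for all }\lambda.\tag{19}$$

Condition on $\mathcal F$ and suppose that $\mathcal E$ holds. Since $\Sigma\succeq c_0^2\mathbf 1\mathbf 1^*$, the conditional law can be realized as
$$\sqrt T\,\Pi R^{(i)}=c_0Z+Z^{(i)},\qquad i=0,1.$$
Here $Z$ is standard Gaussian in $V$ and independent of $(Z^{(0)},Z^{(1)})$. Each $Z^{(i)}$ is centered Gaussian with covariance at most $4I$.

Let $j$ maximize $Z_j$ over $H_\iota\setminus\{j_1,j_2\}$. For $\iota=0$ these coordinates are i.i.d. standard normal. For $\iota=1$ they are distributed as $n_1-2$ out of $n_1$ such variables, each minus the average of all $n_1$. The ratio $n_\iota/\delta\ge cK_2$ is large, and we have
$$\mathbb P\Big\{Z_j\ge\sqrt{\tfrac12\log(n_\iota/\delta)}\Big\}\ge\tfrac32\delta.$$
Indeed, if $n_\iota\ge1/\delta$, then $n_\iota$ is large, and the maximum exceeds $\sqrt{\log n_\iota}$ with probability at least $3/4$. Otherwise $\delta$ is small. A single coordinate has variance at least $2/3$, so it exceeds $\sqrt{\log(1/\delta)}$ with probability at least $\delta^{4/5}$.

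Given $Z$, we have $|Z^{(0)}_j|,|Z^{(1)}_j|\le K$ with probability at least $0.99$. Then (16) and (17) give $\sqrt T\,y_j^*R\ge\nu(c_0Z_j-K)$ for all $\lambda$. The claim follows because $0.97\cdot0.99\cdot\frac32>1$.

**Step 3: bias.** Suppose also that $T\le\varepsilon k^2$. We claim that, with probability at least $0.9$, the event $\mathcal E$ holds and
$$y_{j_1}^*R\ge c\nu k/T\quad\text{for all }\lambda.\tag{20}$$

Write $\psi=\psi_{d_3}$. By (8)–(10), with probability at least $0.99$ and for all $\lambda$,
$$|d_3^*R+\psi^*\chi|\le K\nu\big(T^{-1/2}+(k/T)^{3/2}\big).\tag{21}$$
We estimate $\psi^*\chi^{(i)}$ for $i=0,1$.

Let $U\subset\mathbb R^S$ have dimension $k-7$ and be orthogonal to $e_1,e_2,u_2,d_0,f,v,\beta$. On $U$ we have $A=A^*=-I$ and $Q=I/2$. Expand
$$\psi^*\chi^{(i)}=\sum_w(w^*\psi)(w^*\chi^{(i)})$$
in an orthonormal basis of $\mathbb R^S$ that extends one of $U$. Each factor is a centered Gaussian quadratic form. Its variance is at most $K/T$, by Lemma 4.2 and (A.1) below, or by Itô's isometry for $w^*\chi^{(0)}$. The $L^4$ and $L^2$ norms of such forms are comparable, so each product has $L^2$ norm at most $K/T$.

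For basis vectors $w\in U$, the processes $\xi_w=\sqrt2\,w^*x$ are i.i.d. with covariance $e^{-|t-t'|}$. They are independent of $(d_3^*x,\beta^*x,b_r)$. Writing $W_0=W_{(1,0)}$ and $W_1=W_{(0,1)}$, we have
$$w^*\psi=\frac1T\int_0^T\xi_w\,d_3^*x\,dt,\qquad w^*\chi^{(i)}=\frac1T\int_0^T\xi_w\,dW_i.$$
Given $(d_3^*x,\beta^*x,b_r)$, these $k-7$ products are therefore i.i.d., with mean
$$\pi_i=\frac1{T^2}\int_0^Td_3^*x(t)\Big(\int_0^Te^{-|t-t'|}\,dW_i(t')\Big)dt.$$
By (12), the inner integral is a Gaussian process whose covariance operator has norm at most $K$. So (A.1) gives $\operatorname{Var}\pi_i\le K/T^3$. Altogether,
$$\big\|\psi^*\chi^{(i)}-(k-7)\,\mathbb E\pi_i\big\|_{L^2}\le K\big(\sqrt k/T+k/T^{3/2}\big).\tag{22}$$

Since $Q$ commutes with $A$, the means are
$$\mathbb E\pi_0=\int_0^T\frac{T-t}{T^2}\,e^{-t}\,d_3^*e^{At}e_1\,dt,\qquad \mathbb E\pi_1=\int_0^T\frac{T-t}{T^2}\,e^{-t}\,d_3^*\big(e^{At}+e^{A^*t}\big)\frac z{\|z\|}\,dt.$$
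For $l=1,2$ one checks that
$$(I-A)^{-1}d_l=\tfrac12d_l-\tfrac1{14}\bar d-\tfrac17d_0.$$
The same formula holds for $A^*$ with the last sign reversed. Using (15) and $\|e^{At}\|\le1$, we obtain
$$\mathbb E\pi_0=-\frac1{14\sqrt2\,T}+O(T^{-2}),\qquad \mathbb E\pi_1=-\frac{d_2^*z}{7\|z\|\,T}+O(T^{-2}).$$
Both are at most $-c/T$.

The range $K_1k\le T\le\varepsilon k^2$ forces $k$ to be large. It also makes $T^{-1/2}$, $(k/T)^{3/2}$ and the right side of (22) small multiples of $k/T$. By (21), (22) and Chebyshev's inequality, with probability at least $0.97$ we have $d_3^*R\ge c\nu k/T$ for all $\lambda$. On $\mathcal E$, the other two terms of (16) contribute at most $K\nu/\sqrt T$, with conditional probability at least $0.99$. This proves (20).

**Step 4: conclusion.** Let $T_1,T_2,T_3$ be the three terms of (4), in order. Since $T\le c_1T_*$, we have $T\le\varepsilon T_l$ for some $l$. Take the least such $l$. In each case we show that every admissible $\lambda$ violates the necessary condition of Proposition 4.1 at a node outside $S$.

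- If $l=1$, use (18) and (19) with $\iota=0$. They give $y_j^*R\ge c\lambda\min\{\varepsilon^{-1/2},\sqrt{\log K_2}\}>\lambda$, while $z_j=0$.
- If $l=2$, then $T>\varepsilon T_1\ge B^2$, so $\nu\ge c\lambda B$. Now (19) with $\iota=1$ gives $y_j^*R\ge c\lambda\alpha\varepsilon^{-1/2}>2\alpha\lambda$, while $z_j\ge1-2\alpha$.
- If $l=3$, then again $\nu\ge c\lambda B$. Moreover $T^2\le\varepsilon^2T_3^2\le\varepsilon^2T_2k^2\le\varepsilon Tk^2$, so Step 3 applies. It gives $y_{j_1}^*R\ge c\lambda\alpha/\varepsilon>2\alpha\lambda$.

In each case the event has probability larger than $\delta$. ∎

## A Supplementary materials

Let $X,Y$ be jointly Gaussian centered elements of a separable Hilbert space, with covariance operators $\mathcal K_X,\mathcal K_Y$. Then
$$\operatorname{Var}\langle X,Y\rangle\le2\operatorname{tr}(\mathcal K_X)\|\mathcal K_Y\|.\tag{A.1}$$
Moreover, with probability at least $1-2e^{-\ell}$,
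$$|\langle X,Y\rangle-\mathbb E\langle X,Y\rangle|\le K\Big(\sqrt{\ell\operatorname{tr}(\mathcal K_X)\|\mathcal K_Y\|}+\ell\sqrt{\|\mathcal K_X\|\|\mathcal K_Y\|}\Big).\tag{A.2}$$
To see this, write $X=F_1Z$ and $Y=F_2Z$, where $Z$ is a standard Gaussian sequence. The operator $F_1^*F_2$ has squared Hilbert–Schmidt norm at most $\operatorname{tr}(\mathcal K_X)\|\mathcal K_Y\|$, and squared norm at most $\|\mathcal K_X\|\|\mathcal K_Y\|$. Thus (A.1) follows from the variance formula for quadratic forms, and (A.2) is the Hanson–Wright inequality [17].

**Proof of Lemma 4.2.** The trace follows from stationarity. The norm is at most the supremum of the spectral density. Write $^\dagger$ for the conjugate transpose.

In continuous time the density is $\|v\|^2$, where $v=(\mathrm i\omega-A^*)^{-1}w$. By (2),
$$\operatorname{Re}v^\dagger Qw=-\tfrac12v^\dagger(AQ+QA^*)v=\tfrac12\|v\|^2.$$
Hence $\|v\|\le2\|Qw\|$.

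In discrete time, with our inner product, the density is $\eta^2\|v\|^2$, where $v=(e^{\mathrm i\omega}-F^*)^{-1}w$. Here
$$|v^\dagger Qw|\ge\|v\|_Q^2-\|v\|_Q\|F^*v\|_Q\ge\tfrac12\big(\|v\|_Q^2-\|F^*v\|_Q^2\big)=\tfrac\eta2\|v\|^2.$$
Hence $\eta\|v\|\le2\|Qw\|$. ∎

**Proof of Proposition 4.3.** Fix $u,w\in\mathbb R^p$ and $1\le\ell'\le\rho T$. By (A.2), Lemma 4.2 and (5), with probability at least $1-2e^{-\ell'}$,
$$|w^*(\widehat Q-Q)u|\le K\|w\|_Q\|Qu\|\sqrt{\ell'/T}.\tag{A.3}$$
The case $u=w$ gives $w^*\widehat Qw\le K\|w\|_Q^2$.

In both models, $\exp\big(tTw^*\widehat G-\frac12t^2Tw^*\widehat Qw\big)$ has mean at most one for every real $t$, by the exponential supermartingale. Therefore, with probability at least $1-4e^{-\ell'}$,
$$|w^*\widehat G|\le K\|w\|_Q\sqrt{\ell'/T}.\tag{A.4}$$

Take a $1/4$-net of the unit sphere of $\mathbb R^S$ with at most $9^k$ points $v$. Apply (A.3) and (A.4) with
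$$w=Q_{SS}^{-1/2}v,\qquad u\in\{w,y,\beta\},\qquad \ell'=3k+\ell+4.$$
The norms of $E$, $\psi_y$ and $\chi$ are at most twice the maxima over the net of $|v^*Ev|$, $|v^*\psi_y|$ and $|v^*\chi|$. This proves (9), and hence $\|E\|\le1/2$.

For (10), take $\ell'=\ell+4$. Apply (A.4) to $y$, and apply (A.3) to both $(w,u)=(y,\beta)$ and $(w,u)=(\beta,y)$. The total failure probability is below $e^{-\ell}$, and none of these events involves $\lambda$.

Finally, (11) follows from (8)–(10), (5) and $\ell\le\rho T$. ∎

**Proof of Lemma 4.4.** The projections of $x$ on $V$ and $V^\perp$ are independent. The coordinates $Y=y^*x$ in an orthonormal basis of $V$ are i.i.d., with covariance $e^{-\mu|t-t'|}/(2\mu)$. In particular $\mu\ge\rho$.

Fix a unit vector $\tau$, and let $\Delta_\tau=\tau_0\Delta^{(0)}+\tau_1\Delta^{(1)}$. Since $(Qy)_S=0$,
$$\sqrt T\,y^*(\tau_0R^{(0)}+\tau_1R^{(1)})=\frac1{\sqrt T}\int_0^TY\,dW_\tau-\frac1{\sqrt T}\int_0^TY\,\Delta_\tau^*x\,dt.\tag{A.5}$$
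This is linear in $Y$, and both $W_\tau$ and $\Delta_\tau^*x$ are $\mathcal F$-measurable. The first assertion follows.

Let $(\sigma_l,\varphi_l)$ be the eigenpairs of the covariance operator of $Y$. Then $\sigma_l\le\mu^{-2}$ and $\sum_l\sigma_l=T/(2\mu)$. The first term of (A.5) has conditional variance
$$N_\tau=\frac1T\sum_l\sigma_l\Big(\int_0^T\varphi_l\,dW_\tau\Big)^2.$$
Since $\phi_\tau\le5$, (A.1) gives $\operatorname{Var}N_\tau\le K/(\mu^3T)$.

To find the mean, let $\widehat Y(\omega)=\int_0^Te^{-\mathrm i\omega t}Y(t)\,dt$. Then
$$\mathbb EN_\tau=\frac1{2\pi T}\int\mathbb E|\widehat Y(\omega)|^2\phi_\tau(\omega)\,d\omega,\qquad \mathbb E|\widehat Y(\omega)|^2=\frac T{\mu^2+\omega^2}-\frac1\mu\operatorname{Re}\frac{1-e^{-(\mu+\mathrm i\omega)T}}{(\mu+\mathrm i\omega)^2}.$$
Hence $|\mathbb EN_\tau-\tau^*\Phi\tau|\le K/(\mu^2T)$. Note also that $\tau^*\Phi\tau\le5/(2\mu)$.

The second term of (A.5) has conditional variance at most $\mu^{-2}\Delta_\tau^*\widehat Q\Delta_\tau$. By (9), this is at most $Kk/(\mu^2T)$ with probability at least $0.999$. Chebyshev's inequality and Cauchy–Schwarz now give
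$$|\tau^*(\Sigma-\Phi)\tau|\le K\sqrt{k/(\mu^3T)}$$
with probability at least $0.998$. Applying this to $\tau=(1,0)$, $(0,1)$ and $(1,1)/\sqrt2$ completes the proof. ∎

**Proof of Theorem 2.1(i).** Put $\kappa=k+m$ and $P=-A$. Then $Q=P^{-1}/2$, and $(c')$ holds with $\rho=m$. Fix $r$. The set $S$ consists of $r$ and its neighbors, so $|S|\le2k$. The signs are $s_r=-1$ and $s_i=1$ otherwise.

The matrix $\Gamma=(P_{S^cS^c})^{-1}$ has nonnegative entries. No vertex outside $S$ is adjacent to $r$, and $P\mathbf 1=m\mathbf 1$. Therefore
$$0\le z_{S^c}=-\Gamma P_{S^cS}\mathbf 1=\mathbf 1-m\Gamma\mathbf 1.$$
For $j\notin S$ write $\alpha_j=1-z_j=m(\Gamma\mathbf 1)_j>0$. The Schur complement formula gives $Qy_j=\Gamma e_j/2$. Since $\Gamma_{jj}\ge1/P_{jj}\ge1/\kappa$, we get
$$\|Qy_j\|\le\alpha_j/m,\qquad \|y_j\|_Q^2=\Gamma_{jj}/2\le\kappa\Gamma_{jj}^2\le\kappa\alpha_j^2/m^2.\tag{A.6}$$
So a node with a small margin also has small fluctuations.

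From $\beta=2Pz$ we get $\|\beta\|_\infty\le4\kappa$ and $\|\beta\|_Q^2=s^*\beta\le8k\kappa$. Consequently, using (5),
$$\lambda\|\beta\|_\infty\le\tfrac12,\qquad \lambda\|\beta\|_Q\le1,\qquad \nu\le1+m^{-1/2}\le2\kappa/m.$$

Let $\ell=\log(3p^2/\delta)$ and $\epsilon^2=\kappa^3\ell/(m^2T)$. By hypothesis, $\epsilon$ is below any prescribed universal constant, and $mT\ge K(k+\ell)$. Apply Proposition 4.3 to all $p^2$ pairs $(r,j)$. The total failure probability is at most $\delta$.

For $j\notin S$, combine (8), (9), the second option in (10), and (A.6):
$$|y_j^*R|\le K\frac{\alpha_j}m\Big(\sqrt{\frac{\kappa\ell}T}+\frac{\kappa^2\ell}{mT}\Big)\le K\lambda\alpha_j(\epsilon+\epsilon^2)<\lambda\alpha_j.$$
For $i\in S$ we have $\|y_i\|_Q^2\le\|Q^{-1}\|\le4\kappa$. Then (11) gives $|y_i^*R|\le K(\epsilon+\epsilon^2)<1/2$. If $r$ is not isolated, then $|\theta_i|\ge1$ on $S$, and (7) follows.

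If $r$ is isolated, then $\theta_r=-m$, $\lambda|\beta_r|\le m/4$, $\nu\le2$ and $\|y_r\|_Q^2=2m$. Now (11), with support size one, gives $|y_r^*R|\le Km(\epsilon+\epsilon^2)<m/2$. So (7) holds in this case too. ∎

**Proof of Theorem 2.1(ii).** We keep the notation above and first build a graph $G_0$ that depends only on $k$ and $m$. Join each of three vertices $r,j,j'$ to the same $k-1$ further vertices. Join $r$ also to the root $i$ of a complete $(k-1)$-ary tree. All degrees are at most $k$.

For a child $l$ of $i$ we have $z_l=\mathbb E_l\,e^{-m\sigma}$, where $\sigma$ is the hitting time of $i$ by the random walk with unit edge rates. On the infinite tree this walk hits $i$ with probability $1/(k-1)\le1/2$. We can therefore fix the depth so large that $z_l\le3/4$. Then
$$\beta_i=2\big(m+2+(k-1)(1-z_l)\big)\ge\frac\kappa2,\qquad 1-z_j=\frac m{\kappa-1}\le\frac{2m}\kappa.$$

The vector $y=(e_j-e_{j'})/\sqrt2$ is an eigenvector of $A$ with eigenvalue $-(\kappa-1)$. So Lemma 4.4 applies to its span. Also $y_j=(y_j+y_{j'})/2+y/\sqrt2$, and $y_j+y_{j'}$ is orthogonal to $y$.

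Let $T=c'\kappa^3m^{-2}\log p$, and let $p\to\infty$ with $G_0$ fixed. By (11), $R^{(0)}$ and $R^{(1)}$ tend to zero in probability. Hence, for large $p$, there is an event in $\mathcal F$ of probability at least $0.9$ on which:

- $\|\Sigma-\Phi\|=o(1)$;
- the sign condition at $i$ forces $\lambda\le3/\kappa$;
- $|(y_j+y_{j'})^*R|\le m/\kappa^2$ for all $\lambda\le3/\kappa$.

For these $\lambda$ we have $\lambda(1-z_j)\le6m/\kappa^2$. By Proposition 4.1, on this event no $\lambda$ recovers row $r$ if
$$y^*R\ge10m/\kappa^2\quad\text{for all }\lambda\in[0,3/\kappa].\tag{A.7}$$

For $\lambda$ in this range put $\tau(\lambda)=(1,\lambda\|z\|)$. The matrix $A$ is symmetric, and $\lambda\|\beta\|\le12\sqrt{k+1}\le12\kappa$. Thus $\phi_{\tau(\lambda)}(\omega)\ge1/4$ for $|\omega|\ge24\kappa$, which gives $\tau(\lambda)^*\Phi\tau(\lambda)\ge c/\kappa$.

It follows that the segment $\{\Sigma^{1/2}\tau(\lambda)\}\subset\mathbb R^2$ is bounded uniformly in $p$ and lies at distance at least $c/\sqrt\kappa$ from the origin. Let $e$ be the unit vector pointing to its nearest point. Every point of the segment has $e$-component at least $c/\sqrt\kappa$.

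Given $\mathcal F$, we may write $y^*R=T^{-1/2}Z^*\Sigma^{1/2}\tau(\lambda)$, with $Z$ standard Gaussian in $\mathbb R^2$. With probability $p^{-1/2-o(1)}$, the $e$-component of $Z$ exceeds $\sqrt{\log p}$ and the other component has modulus at most one. In that case, uniformly in $\lambda\le3/\kappa$,
$$y^*R\ge c\sqrt{\frac{\log p}{\kappa T}}-o(1)=\frac c{\sqrt{c'}}\,\frac m{\kappa^2}-o(1).$$
This implies (A.7) when $c'$ is a small enough universal constant.

Finally, let $G_p$ consist of $\lfloor p/|G_0|\rfloor$ disjoint copies of $G_0$, padded with isolated vertices. The event just constructed for a copy depends only on the trajectory in that copy. These events are independent, and each has probability at least $p^{-1/2-o(1)}$. So at least one of them occurs with probability tending to one. ∎
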